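# Kinetic-Theoretic Description of a Bose Gas: Multi-Time Rule and Exponential Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koide showed that an equal-time expectation value of a Bose gas becomes a functional of the Wigner distribution function when certain time-ordered diagrams are omitted. His rule is formal and does not cover time correlation functions. We extend it to multi-time functions and correlated initial states, and compare the resulting description with the exact Hamiltonian dynamics. For a lattice gas with contact coupling $\lambda$ and a Gaussian initial state, truncation at order $n$ has an error of at most $(Cn|\lambda|t)^{n+1}$, uniformly in the volume, whenever $|\lambda|t\,[n+\ln(1+t)]\le c$. The best order gives the error $e^{-c/|\lambda|t}$. For arbitrary hopping the same estimate holds with the number of sites in place of $1+t$, and there its growth in $n$ is optimal.

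## I. Introduction

A kinetic theory replaces the many-body state of a gas by its one-particle distribution, which in quantum theory is the Wigner distribution function (WDF). It has two ingredients: a closed quantum kinetic equation (QKE) for the WDF, and a prescription that gives other quantities as functionals of it.

The usual route to the QKE is the generalized Kadanoff-Baym (GKB) ansatz [2], which has been extended to correlated initial states [3]. Another route truncates the hierarchy of cumulants [4,5]. Koide [1] obtained both ingredients from an inversion in the closed-time-path (CTP) formalism. He showed that an equal-time expectation value is the sum of those time-ordered diagrams, drawn with GKB propagators, that cannot be divided by cutting two lines at one instant.

Two questions remain. As Koide points out, his rule fails for time correlation functions. It is also an identity of formal power series, so it does not say how far a truncated sum is from the true dynamics.

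Most rigorous work on the second question concerns fermions. Their Keldysh expansion can be made convergent [6]. For general local models in $d$ dimensions, Ref. [7] controls local expectation values when $|\lambda|t^{2d+1}$ is small, and reaches $t\sim1/|\lambda|$ in a norm that averages over states. For bounded interactions, locality bounds give the error $|\lambda|t^{d+1}$ for the free approximation [8], where higher orders are left for future work. Equilibrium correlations of a Fermi gas have been studied at the kinetic time [9]. For bosons, collision terms have been derived for fluctuations around a condensate in a mean-field scaling [10]. The second-order lattice equation is known to be well posed [11], but its truncation error is not estimated there. We know of no all-order error bound out of equilibrium for a Bose gas at fixed positive density on times approaching $1/|\lambda|$.

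In this paper we answer both questions for the lattice version of Koide's model. A diagram is to be omitted exactly when two lines detach an earlier part *that contains no external point*. The description truncated at order $n$ then reproduces the exact correlation functions with the error $(Cn|\lambda|t)^{n+1}$. In the thermodynamic limit this holds up to times of order $1/(|\lambda|\ln|\lambda|^{-1})$. The initial state may be inhomogeneous on every scale.

The main difficulty is that the interaction is both unbounded and extensive. We cut it off at occupation $N$ and prove, by a maximum principle, that the cutoff gas is analytic for $|\lambda|tN\le c$, whatever the volume and the hopping. Unitarity then removes the cutoff. The idea of following a zero-free region through local operations is borrowed from Asano's contraction method [12] and from the barrier method of Ref. [13].

Section II sets up the inversion. Section III derives the rule, bounds its terms and solves the truncated QKE. Section IV makes the comparison with the exact dynamics; the main result is Eq. (23).

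## II. Inversion method for multi-time functions

### A. Model, source and propagators

We set $\hbar=1$ and consider bosons on $L$ sites, with

$$\hat H(s)=\sum_{x,y}h_{xy}(s)\hat\psi_x^\dagger\hat\psi_y+\lambda\sum_x w(\hat n_x),\qquad w(m)=\tfrac12m(m-1).\tag{1}$$

Here $h(s)$ is Hermitian and continuous in time, and $u(s,s')$ is its unitary propagator. The coupling may have either sign. We write $\hat{\mathcal N}=\sum_x\hat n_x$ and, as in Ref. [1], call the matrix $z_{xy}=\langle\hat\psi_y^\dagger\hat\psi_x\rangle$ the WDF. The initial state $\hat\rho$ commutes with $\hat{\mathcal N}$, has finite moments, and has WDF $z_0$.

Choose times $0\le t_1\le\dots\le t_k=t$, unit vectors $f_l,g_l$, and bilinears

$$\hat B_l=\sum_{x,y}f_{l,x}\,\bar g_{l,y}\,\hat\psi_x^\dagger\hat\psi_y .$$

Evolve $\hat\rho$, and at time $t_l$ multiply it by $\hat B_l$ from the left (branch $+$) or from the right (branch $-$). The final trace is denoted by $Q$. Linear combinations of such traces give all CTP-ordered correlation functions of number-conserving polynomial observables, in particular $\langle\hat A(t)\hat A'(s)\rangle$.

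We represent the evolving operator by the formal power series

$$\Xi(\bar\eta,\eta)=\mathrm{Tr}\big[\hat\rho\,e^{\eta\cdot\hat\psi^\dagger}e^{\bar\eta\cdot\hat\psi}\big]=e^{\bar\eta z(s)\eta}\,e^{W},$$

where $z(s)$ is for now any differentiable matrix function with $z(0)=z_0$. By the commutation relations, multiplication by a field on either branch acts on $e^W$ as

$$\begin{aligned}\psi_+&=\partial_{\bar\eta}+z\eta,&\psi_+^*&=\partial_\eta+\bar\eta(1+z),\\ \psi_-&=\partial_{\bar\eta}+(1+z)\eta,&\psi_-^*&=\partial_\eta+\bar\eta z.\end{aligned}\tag{2}$$

The interaction therefore acts as $\lambda\mathcal V$, with

$$\mathcal V=-\frac i2\sum_x\big(\psi_{+,x}^{*2}\psi_{+,x}^2-\psi_{-,x}^2\psi_{-,x}^{*2}\big).$$

The free motion is the substitution $\bar\eta\to\bar\eta u$, $\eta\to u^\dagger\eta$, with generator $\mathcal L_0$. Koide's source $J$ couples to $\psi_+^*-\psi_-^*=\bar\eta$ and $\psi_+-\psi_-=-\eta$, and adds $\bar\eta J\eta\,\Xi$ to $\partial_s\Xi$. Hence

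$$\partial_sW=\mathcal L_0W+\lambda e^{-W}\mathcal Ve^{W}-\bar\eta\big(\dot z+i[h,z]-J\big)\eta.\tag{3}$$

The initial value $W(0)$ generates the initial cumulants of order four and higher.

For the external points we introduce commuting variables with $\epsilon_l^2=0$. If $\mathcal B_l$ represents $\hat B_l$ through (2), then at time $t_l$

$$W\to W+\epsilon_l\,e^{-W}\mathcal B_le^W.\tag{4}$$

The quantity $Q$ is the coefficient of $\epsilon_1\cdots\epsilon_k$ in $e^{W(t)}$ at $\eta=\bar\eta=0$.

In (2), a multiplication opens a line and a derivative closes one. In between, $\mathcal L_0$ transports it. A line joining the times $s'\le s$ thus carries one of the matrices

$$u(s,s')z(s'),\quad u(s,s')[1+z(s')],\quad z(s')u(s',s),\quad[1+z(s')]u(s',s),\tag{5}$$

and a line returning to its own vertex carries $z$. These are the GKB propagators.

### B. Fixing the Wigner function

Let $\Pi$ select the term that is bilinear in $\bar\eta,\eta$ and free of all $\epsilon_l$. The function $z(s)$ is the WDF of the system with source exactly when $\Pi W=0$ at all times. By (3), this fixes the source through

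$$\bar\eta\big(\dot z+i[h,z]-J\big)\eta=\lambda\,\Pi\,e^{-W}\mathcal Ve^W,\tag{6}$$

and leaves

$$\partial_sW=\mathcal L_0W+\lambda(1-\Pi)\,e^{-W}\mathcal Ve^W.\tag{7}$$

Equations (4) and (7) determine $W$ order by order, and (6) then gives $J[z]$. The result $Q[z]=\sum_j\lambda^jQ_j[z]$ is the kinetic functional, defined by the same inversion as in Ref. [1]. Without external points, (7) is the cumulant hierarchy [4,5] with the second cumulant prescribed.

## III. Diagrammatic rule and kinetic equation

### A. Rule for $Q[z]$

Following Ref. [1], we call a diagram with a fixed time ordering of its vertices a *configuration*. Initial cumulants count as vertices at time zero.

The expression $e^{-W}\mathcal Ve^W$ is a polynomial in derivatives of $W$, and each factor $W$ in it is differentiated at least once. It therefore describes a new vertex that joins earlier connected pieces by closing at least one open line of each. The same is true of (4). By induction on the number of vertices, $W(s)$ is a sum of connected configurations with open lines.

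Whenever a vertex is added, the factor $1-\Pi$ deletes the resulting piece if it has exactly two open lines and no external point. It deletes nothing else. A piece with neither open lines nor external points cancels between the two branches, because the terms of $\mathcal V$ that open no line cancel. Exponentiating $W$ gives the following rule.

> **Rule.** $Q[z]$ is the sum of the configurations with propagators (5) in which every component contains an external point, with one exception. A configuration is omitted if, at some instant, a connected component of its earlier part contains no external point and is attached to the rest by exactly two lines.

If all external points are at the latest time, this is Koide's rule. Otherwise, two-line cuts that have an external point behind them must be kept.

We also need the ordinary Dyson series $\sum_j\lambda^jQ_j^{\rm D}$. It follows from (3) with $J=0$ and

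$$z(s)=z^{(0)}(s)\equiv u(s,0)z_0u(0,s).$$

It obeys the same rule without the exception.

### B. Size of the terms

From now on $\hat\rho$ is Gaussian, so that $W(0)=0$, and $0\le z_0\le\bar n$ for some $\bar n>0$. Matrix norms are operator norms. The letters $C,c,p$ denote positive constants that depend only on $\bar n$ and $k$, unless stated otherwise, and may change from line to line.

Let $z(s)$ be any continuous complex matrix function, and put $b=1+\sup_s\|z(s)\|$. Every line has norm at most $b$.

Fix a configuration, including its times and branches, and direct each line from its creation leg to its annihilation leg. An interaction vertex has two incoming and two outgoing lines, and an external point has one of each. Every connected component therefore has a directed circuit that uses each of its lines once.

The circuit passes an interaction vertex twice, and the site indices of the two passages must agree. We enforce this by $\delta_{xx'}=\mathbb E\,\sigma_x\sigma_{x'}$, using independent random signs for each site and vertex. The sum over sites becomes the average of the trace of a product of matrices. Its factors are propagators, diagonal sign matrices, and at least one rank-one matrix $f_lg_l^\dagger$. It is thus bounded by the product of the norms of the propagators. This is a simple case of the graph bounds of Ref. [14].

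At order $j$ there are $2j+k$ lines and at most $(2j+k)!$ pairings. The sum over branches compensates the vertex factors $1/2$, and the ordered times have volume $t^j/j!$. Hence

$$|Q_j[z]|\le\frac{(2j+k)!}{j!}\,b^{2j+k}\,t^j.\tag{8}$$

The same bound holds for $Q_j^{\rm D}$. For $j\ge1$ and $b\le\bar n+3$, the right side is at most $(Cjt)^j$. It depends neither on $L$ nor on $h$.

### C. Quantum kinetic equation

Setting $J=0$ in (6) and integrating gives $z=z^{(0)}+\sum_{j\ge1}\lambda^jI_j[z]$. The matrix element $g^\dagger I_j[z]f$ is a sum of configurations with one external point, in which the omitted type of cut occurs only after the last vertex. So $\|I_j[z]\|$ obeys (8) with $k=1$.

The *kinetic description of order $n$* is

$$z^{(n)}=z^{(0)}+\sum_{j=1}^n\lambda^jI_j[z^{(n)}],\qquad Q^{(n)}=\sum_{j=0}^n\lambda^jQ_j[z^{(n)}].\tag{9}$$

For $n=2$ the first equation contains the Hartree-Fock and second Born terms, as in Ref. [1].

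Let $\mathcal D_r$ be the set of continuous matrix functions on $[0,t]$ with $\sup_s\|z-z^{(0)}\|\le r$. For complex $\lambda$ with $n|\lambda|t\le c$, Eq. (8) bounds the polynomial map $\sum_{j\le n}\lambda^jI_j$ by $1/4$ on $\mathcal D_2$. By Cauchy's estimate, its Lipschitz constant on $\mathcal D_1$ is at most $1/4$. Equation (9) therefore has a unique solution in $\mathcal D_1$. This solution and $Q^{(n)}$ are holomorphic and bounded in the disc $|\lambda|\le c/nt$.

The Dyson series of the WDF belongs to $J=0$. It therefore solves the untruncated QKE formally, and substituting it into $Q[z]$ gives the Dyson series of $Q$. The orders $j\le n$ of these identities involve only the terms kept in (9). Thus the Taylor coefficients of $Q^{(n)}$ equal $Q_j^{\rm D}$ for $j\le n$. Writing $\tau=|\lambda|t$ and decreasing $c$, Cauchy's estimate gives

$$\Big|Q^{(n)}-\sum_{j=0}^n\lambda^jQ_j^{\rm D}\Big|\le(Cn\tau)^{n+1}\qquad(n\tau\le c).\tag{10}$$

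## IV. Comparison with the exact dynamics

### A. The gas with an occupation cutoff

Fix a smooth function $0\le\chi\le1$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. For an integer $N\ge1$, replace $w$ in (1) by

$$w_N(m)=w(m)\,\chi(m/N),$$

and denote the resulting correlation function by $Q^N$. The interaction is now bounded, so $Q^N$ is entire in $\lambda$. We seek a bound on it that is independent of $L$. In this subsection $\lambda$ is complex, and we work in the interaction picture.

#### 1. Generating function

For an $L\times L$ matrix $M$, let $\Gamma(M)$ act as $M^{\otimes m}$ on $m$ particles. If $X(s)$ is the evolving density operator, possibly with insertions, put

$$Y_s(M)=\mathrm{Tr}[X(s)\Gamma(M)].$$

We write $Z_s$ for the case without insertions; then $Z_s(1)=1$.

Let $\theta=\bar n/(1+\bar n)$ and $\phi=z_0(1+z_0)^{-1}$, so that $\|\phi\|\le\theta$ and $\hat\rho=\det(1-\phi)\Gamma(\phi)$. In the $m$-particle sector, the trace norm of $X$ is at most $\theta^m$ times a polynomial in $m$. Hence $Y_s$ is holomorphic for $\|M\|<1/\theta$ and continuously differentiable in $s$ between insertions.

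In the interaction picture, site $x$ corresponds to a rank-one projector $P_x(s)$, and $\sum_xP_x=1$. With $A_x(\zeta)=1+(\zeta-1)P_x$ we have $\zeta^{\hat n_x}=\Gamma(A_x(\zeta))$. Define a linear functional on power series by

$$\mathcal W\Big[\sum_{m\ge0}b_m\zeta^m\Big]=\sum_{m\ge0}w_N(m)\,b_m.$$

The von Neumann equation then reads

$$\partial_sY(M)=i\lambda\sum_x\mathcal W\big[Y(A_x(\zeta)M)-Y(MA_x(\zeta))\big].\tag{11}$$

The quantity that we follow in time is

$$K_R(Y,Z)=\max\left\{\left|\frac{Y(M')}{Z(M)}\right|:\ \|M\|,\|M'\|\le R,\ \ \mathrm{rank}(M-M')\le1\right\}.\tag{12}$$

Initially $Z_0(M)=\det(1-\phi)/\det(1-\phi M)$. For a rank-one difference,

$$\frac{Z_0(M')}{Z_0(M)}=1+\mathrm{tr}\big[(1-\phi M')^{-1}\phi\,(M'-M)\big].$$

With $R_0=\theta^{-1/2}>1$, this gives

$$K_{R_0}(Z_0,Z_0)\le\kappa\equiv\frac{1+\sqrt\theta}{1-\sqrt\theta}.\tag{13}$$

#### 2. Estimate for one site

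Let $\varphi$ and $\pi$ be holomorphic near the closed unit disc, with $|\varphi|\le1$, $\varphi(1)=1$ and $|\pi|\le2\kappa$ on that disc. Julia's lemma [15] states that $a=\varphi'(1)\ge0$ and that, for nonconstant $\varphi$ and $|\zeta|<1$,

$$\frac{|1-\varphi(\zeta)|^2}{1-|\varphi(\zeta)|^2}\le a\,\frac{|1-\zeta|^2}{1-|\zeta|^2}.$$

Since $1-|\varphi|^2\le2|1-\varphi|$, on the circle $\zeta=e^{-1/N+i\vartheta}$ we obtain

$$|1-\varphi(\zeta)|\le2a\,\frac{|1-\zeta|^2}{1-|\zeta|^2}\le\frac{Ca}{N}\,(1+N|\vartheta|)^2.$$

Here $\vartheta$ runs over one period centred at zero. The bound is trivial for constant $\varphi$.

The functional $\mathcal W$ is the average over this circle against the kernel

$$\sum_{m\in\mathbb Z}w_N(m)\,e^{m/N}e^{-im\vartheta}.$$

We may include negative $m$ because a holomorphic function has no negative Fourier modes. The coefficients equal $N^2G(m/N)$, where $G(y)=\frac12y(y-1/N)\chi(y)e^y$ has derivatives bounded uniformly in $N$. Four summations by parts bound the kernel by $CN^3(1+N|\vartheta|)^{-4}$. Integrating the product of the two bounds gives

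$$\big|\mathcal W[\pi(\varphi-1)]\big|\le C_0\,\kappa N a,\tag{14}$$

with an absolute constant $C_0$. The essential point is that the right side is linear in $a$.

#### 3. Maximum principle

Let the radius shrink according to $\dot R=-\nu R$, where $\nu=2C_0\kappa N|\lambda|$. Suppose that, on some time interval, $Z_s$ has no zero in the ball of radius $R(s)$ and $K_{R(s)}(Z_s,Z_s)\le2\kappa$. We show that $K_{R(s)}(Y_s,Z_s)$ does not increase there, for any nonzero solution $Y$ of (11).

Put $\Phi(M,M')=Y(M')/Z(M)$, and let $(M,M')$ attain the maximum (12). For $|\zeta|\le1$, multiplying both matrices by $A_x(\zeta)$ keeps them in the ball and does not increase the rank of their difference. Therefore

$$\varphi_x(\zeta)=\frac{\Phi(A_xM,A_xM')}{\Phi(M,M')},\qquad\pi_x(\zeta)=\frac{Z(A_xM)}{Z(M)}$$

satisfy the hypotheses of (14). The bound on $\pi_x$ holds because $A_xM-M$ has rank at most one. Let $a_x=\varphi_x'(1)$, and define $\tilde\varphi_x,\tilde\pi_x,\tilde a_x$ in the same way with multiplication from the right.

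Equation (11) gives

$$\frac{\partial_s\Phi}{\Phi}=i\lambda\sum_x\Big(\mathcal W[\pi_x(\varphi_x-1)]-\mathcal W[\tilde\pi_x(\tilde\varphi_x-1)]\Big).$$

Because $\sum_xP_x=1$, both $\sum_xa_x$ and $\sum_x\tilde a_x$ equal the radial derivative

$$\mathcal A=\frac{d}{d\zeta}\ln\Phi(\zeta M,\zeta M')\Big|_{\zeta=1}\ge0.$$

If the two matrices are rescaled along with $R(s)$, Eq. (14) yields

$$\frac{d}{ds}\ln|\Phi|\le(2C_0\kappa N|\lambda|-\nu)\,\mathcal A=0.\tag{15}$$

The sum over sites has thus been absorbed by a shrinking rate that does not depend on $L$.

After this rescaling, (12) is the maximum of a differentiable family over a fixed compact set. It is locally Lipschitz in $s$, and its derivative almost everywhere equals the derivative at a maximizer. So (15) proves the monotonicity.

We now remove the supposition. Take $Y=Z$ and $R(0)=R_0$. As long as the supposition holds, the monotonicity and (13) improve $2\kappa$ to $\kappa$. While $R\ge1$, any $M$ in the ball can be joined to the identity by $2L$ rank-one steps inside the ball, passing through the zero matrix by removing singular values one at a time. Hence $|Z_s(M)|\ge\kappa^{-2L}$, and no zero can appear. By continuity, $K_{R(s)}(Z_s,Z_s)\le\kappa$ for as long as $R(s)\ge1$.

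#### 4. External points

A bilinear can be written as $\hat B=\partial_\epsilon\Gamma(1+\epsilon fg^\dagger)|_{\epsilon=0}$. Its insertion replaces $Y(M')$ by the derivative of $Y(M'')$, where $M''$ is $M'$ multiplied on one side by $1+\epsilon fg^\dagger$. The difference $M''-M'$ has rank at most one. Use Cauchy's formula on $|\epsilon|=\delta$ and write

$$\frac{Y(M'')}{Z(M)}=\frac{Y(M'')}{Z(M')}\,\frac{Z(M')}{Z(M)}.$$

This shows that an insertion multiplies $K$ by at most $\kappa/\delta$, provided the radius is divided by $1+\delta$.

Let $R_1=R_0^{1/3}$. Choose $\delta$ by $(1+\delta)^{2k}=R_1$, and choose $c_1$ so that $|\lambda|tN\le c_1$ implies $e^{\nu t}\le R_1$. After any $2k$ or fewer insertions, the radius is still at least $R_1$. Taking $M=1$ in (12), we arrive at the following statement.

> For complex $\lambda$ with $|\lambda|tN\le c_1$, for $s\le t$, and for at most $2k$ insertions,
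> $$|Y_s(1)|\le C,\qquad|Y_s(A_x(R_1))|\le C.\tag{16}$$
> In particular $|Q^N|\le C$. These bounds are independent of $L$, $N$ and $h$.

### B. Removal of the cutoff

Let $\lambda$ now be real, with $|\lambda|tN\le c_1$. Write $Q=\mathrm{Tr}(\Psi_+\Psi_-^\dagger)$. Each $\Psi_\pm$ is obtained from $\hat\rho^{1/2}$ by acting from the left with the unitary evolution and with the insertions of that branch. On the branch $-$ we insert $\hat B_l^\dagger$. Norms of these operators are Hilbert-Schmidt norms, and $\Psi^N$ denotes the version with cutoff.

The operator $\Psi^N\Psi^{N\dagger}$ contains at most $2k$ insertions. The second bound in (16) therefore gives

$$\|\mathbb 1(\hat n_x>N)\,\Psi^N(s)\|^2\le CR_1^{-N}.$$

All evolutions and insertions commute with $\hat{\mathcal N}$, and $\|\hat B_l\Psi\|\le\|\hat{\mathcal N}\Psi\|$. Moreover $\mathrm{Tr}\,\hat\rho\,\hat{\mathcal N}^m\le C_mL^m$, and $|w-w_N|(\hat n_x)\le\hat{\mathcal N}^2\,\mathbb 1(\hat n_x>N)$. Duhamel's formula, with the exact evolution placed after the cutoff evolution, gives

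$$\|\Psi-\Psi^N\|\le|\lambda|t\,\sup_s\sum_x\big\|(1+\hat{\mathcal N})^{k+2}\,\mathbb 1(\hat n_x>N)\,\Psi^N(s)\big\|.$$

By the Cauchy-Schwarz inequality the right side is at most $CL^pR_1^{-N/4}$. Since $\|\Psi\|$ and $\|\Psi^N\|$ are at most $CL^k$, we obtain

$$|Q-Q^N|\le C\,D^p\,e^{-c_2N}\qquad(\lambda\ \text{real},\ |\lambda|tN\le c_1),\tag{17}$$

with $D=L$ and a constant $c_2>0$.

### C. Thermodynamic limit

For short-range hopping, $L$ can be eliminated from (17). Assume that the sites lie in $\mathbb Z^d$ and that the off-diagonal entries of $h$ connect nearest neighbours and have modulus at most one. Assume also that all $f_l,g_l$ are supported in a fixed finite set $X_0$. Constants may now depend on $d$ and $X_0$.

We follow the usual strategy for bosonic light cones [16,17], and give the details because of the unbounded insertions. The argument applies equally to $w$ and to $w_N$.

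**Occupations.** Fix a site $x$, put $X=X_0\cup\{x\}$, and define the diagonal matrix

$$\omega_y(s)=\frac{\varepsilon}{1+\exp[\mathrm{dist}(y,X)-v(t-s)]},\qquad0<\varepsilon\le1.$$

The weight $\Gamma(e^{\omega/2})$ commutes with the interaction. The derivative of $\|\Gamma(e^{\omega/2})\Psi\|^2$ is the expectation, in $\Gamma(e^{\omega/2})\Psi$, of the bilinear with matrix

$$\dot\omega_y\,\delta_{yy'}+2i\,h_{yy'}\sinh\frac{\omega_{y'}-\omega_y}{2}.$$

Here $\dot\omega_y<0$, and neighbours satisfy $|\omega_{y'}-\omega_y|\le C|\dot\omega_y|/v$. For $v$ large enough, depending only on $d$, this matrix is negative by diagonal dominance. So the weighted norm does not increase.

On $X$ the function $\omega$ is constant and at least $\varepsilon/2$. An insertion therefore commutes with the weight and costs a factor $\sum_{y\in X_0}\hat n_y$. We absorb that factor by lowering $\varepsilon$ by $1/2k$ of its initial value.

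For small $\varepsilon$, the initial squared norm is $\det[1-z_0(e^{\omega}-1)]^{-1}\le\exp(C\sum_y\omega_y)$, and $\sum_y\omega_y(0)\le C(1+t)^d$. Hence

$$\|e^{c\hat n_x}\Psi(s)\|\le e^{C(1+t)^d}\qquad\text{for all }x\text{ and }s\le t.\tag{18}$$

**Bounded hopping.** Let $q=\lceil C_1((1+t)^d+N)\rceil$ and $r=C_2q(1+t)$. Let $\Lambda_r$ be the set of sites within distance $r$ of $X_0$. In the insertions, and in all hopping terms touching $\Lambda_r$, replace $\hat\psi_y$ by $\hat\psi_y\mathbb 1(\hat n_y\le q)$. Each modified term has norm at most $Cq$.

Apply Duhamel's formula with the modified evolution placed last. Each difference of terms acts on an unmodified $\Psi(s)$ and requires an occupation of at least $q$. By (18), $Q$ changes by at most a polynomial in $q$ times $e^{C(1+t)^d-cq}$. The same is true for the system in which the bonds leaving $\Lambda_r$ have been removed.

**Light cone.** We use the Lieb-Robinson bound for bond terms of norm at most $Cq$ and arbitrary on-site terms [18]. It implies that removing the bonds leaving $\Lambda_r$ changes the Heisenberg evolution of an operator $\hat O$ supported in $X_0$ by at most $C\|\hat O\|r^de^{Cqt-r}$. We apply this to each modified insertion.

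Choose first $C_2$ and then $C_1$ large. The last two steps show that $Q$ and $Q^N$ differ by at most $Ce^{-N}$ from their values for the isolated region $\Lambda_r$.

The restriction of $\hat\rho$ to that region is Gaussian, with WDF at most $\bar n$. The region has at most $C[(1+t)^{d+1}N]^d$ sites. We apply (17) to it and absorb the powers of $N$ by decreasing $c_2$. Thus (17) holds for the full system with $D=1+t$, whatever the value of $L$.

### D. Error of the kinetic description

It remains to compare the Taylor coefficients $Q_j^N$ of $Q^N$ with the Dyson coefficients. At fixed $L$ and $j$ we have $Q_j^N\to Q_j^{\rm D}$ as $N\to\infty$. This follows by dominated convergence, because the Dyson integrands are bounded by a power of $\hat{\mathcal N}$.

For a rate of convergence we use the two-constants theorem [19] in the following form. A holomorphic function that is bounded by $1$ on a disc, and by $\gamma\le1$ on a diameter, is bounded by $\gamma^{1/3}$ on the concentric disc of half the radius.

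The difference $Q^{2N}-Q^N$ is bounded by (16) on the disc $|\lambda|\le c_1/2Nt$. It is small on the real diameter by (17). The theorem and Cauchy's estimate give

$$|Q_j^{2N}-Q_j^N|\le CD^pe^{-c_2N/3}\,(4Nt/c_1)^j.\tag{19}$$

Now fix a real $\lambda$ with small $\tau=|\lambda|t>0$. Put $N=\lfloor c_1/8\tau\rfloor$ and $n_*=\lfloor c_3/\tau\rfloor$, with $c_3$ so small that $n_*\le c_2N/6$. Apply (19) at the cutoffs $2^iN$, $i\ge0$. For $j\le n_*$ we have $2^{ij}\le e^{c_22^iN/6}$, so

$$\sum_{j\le n_*}|\lambda|^j\,|Q_j^{\rm D}-Q_j^N|\le CD^p\sum_{i\ge0}\sum_{j\le n_*}2^{-j}e^{-c_22^iN/6}\le CD^pe^{-c/\tau}.\tag{20}$$

By (16), $Q^N$ differs from its Taylor polynomial of degree $n_*$ by at most $C8^{-n_*}$. Together with (17) and (20), this gives

$$\Big|Q-\sum_{j\le n_*}\lambda^jQ_j^{\rm D}\Big|\le CD^pe^{-c/\tau}.\tag{21}$$

For $c_3$ small enough, the bounds $(Cj\tau)^j$ from (8) decrease at least by a factor two at each step up to $j=n_*$. The terms with $n<j\le n_*$ therefore sum to at most $(Cn\tau)^{n+1}$. Adding (10), we find

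$$|Q-Q^{(n)}|\le(Cn\tau)^{n+1}+CD^pe^{-c/\tau}\qquad(n\ge1,\ n\tau\le c).\tag{22}$$

If $\tau\ln D$ is small, then $D^pe^{-c/\tau}\le e^{-c/2\tau}\le(Cn\tau)^{n+1}$. This proves the main result.

> **Accuracy of the kinetic description.** Consider the gas (1) with a number-conserving Gaussian initial state satisfying $0\le z_0\le\bar n$. Let $Q$ be a CTP-ordered correlation function of $k$ bilinears at times in $[0,t]$. Take either of the following cases.
>
> (a) The hopping and the unit vectors $f_l,g_l$ are arbitrary, and $D=L$.
>
> (b) The hopping and the observables are local as in Sec. IV C, the volume is arbitrary, and $D=1+t$.
>
> There are constants $c,C>0$, depending only on $\bar n$ and $k$, and in case (b) also on $d$ and $X_0$, with the following property. If $\lambda$ is real, $n\ge1$ and $|\lambda|t\,(n+\ln D)\le c$, then the kinetic equation (9) has a unique solution in $\mathcal D_1$, and
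> $$\big|Q-Q^{(n)}\big|\le\big(C\,n\,|\lambda|\,t\big)^{n+1}.\tag{23}$$
> Choosing $n$ to be a small constant times $1/|\lambda|t$ makes the error at most $e^{-c'/|\lambda|t}$, with $c'>0$.

For $k=1$ the rule omits every configuration that has an interaction vertex, so $Q^{(n)}=g^\dagger z^{(n)}f$. In case (a), Eq. (23) therefore bounds the operator norm of the difference between $z^{(n)}$ and the exact WDF. The truncated functional is Lipschitz on $\mathcal D_1$. Hence, after decreasing $c$, (23) remains true in that case when the functional is evaluated on the exact WDF.

### E. Sharpness of the estimate

We show that the factor $n^n$ in case (a) cannot be improved. Take two sites and $z_0=\bar n\,1$. The state is a function of $\hat{\mathcal N}$, so it is stationary for every $h$ and $\lambda$. Consequently $z^{(n)}=z_0$ and $Q_j[z_0]=Q_j^{\rm D}$.

Let $\hat S_a=\frac12\hat\psi^\dagger\sigma_a\hat\psi$, with Pauli matrices $\sigma_a$. The interaction is $\hat S_3^2$ plus a function of $\hat{\mathcal N}$. Consider $Q=\langle\hat S_1(t)\hat S_1(0)\rangle$, which is a combination of four functions of the type treated above. Choose

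$$h(s)=\tfrac12\dot\vartheta(s)\,\sigma_2,\qquad\vartheta(s)=\tfrac12\sin(2\pi\ell s/t),\qquad\ell\in\mathbb N.$$

In the interaction picture, $\hat S_3$ is rotated by the angle $\vartheta(s)$. Each Dyson coefficient is an integral of a multilinear function of the interaction. As $\ell\to\infty$, it converges to the coefficient for the time-averaged interaction

$$\bar V=\alpha\hat S_3^2+\beta\hat S_1^2,\qquad\alpha=\overline{\cos^2\vartheta}>\beta=\overline{\sin^2\vartheta}>0.$$

By stationarity, the limiting coefficient of order $2j$ has modulus $t^{2j}\langle\hat X^2\rangle/(2j)!$, where $\hat X=(i[\bar V,\cdot\,])^j\hat S_1$.

The highest-degree part of $\hat X$ is a polynomial $F(\bar v,v)$ of degree $j+1$ in each of $\bar v$ and $v$. It is the $j$th time derivative of $S_1$ along the classical top with energy $\bar V$.

Wick-ordered monomials are orthogonal in this state. The one with multi-indices $I,I'$ has squared norm $I!\,I'!\,(1+\bar n)^{|I|}\bar n^{|I'|}$. Keeping the highest degree and using the Cauchy-Schwarz inequality gives, for any unit vector $v$,

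$$\langle\hat X^2\rangle\ge[\bar n(1+\bar n)]^{j+1}\,(j+1)!^2\,|F(\bar v,v)|^2.$$

On the separatrix of the top, the classical solution is $S_1(s)=\frac12\tanh\big(s\sqrt{\beta(\alpha-\beta)}\big)$. For odd $j$, the $j$th derivative of $\tanh$ at zero has modulus at least $j!\,(2/\pi)^{j+1}$. Thus $|F|\ge c^jj!$ at the corresponding $v$, and for $\ell$ large enough

$$|Q_{2j}[z_0]|\ge(cjt)^{2j}.$$

For $n=2j-1$ and $\lambda\to0$, the error $Q-Q^{(n)}$ is asymptotic to $\lambda^{2j}Q_{2j}[z_0]$. So (23) is attained for infinitely many $n$, up to the value of $C$.

## V. Discussion

The kinetic description (9) applies to time correlation functions once the two-line cuts with an external point behind them are kept. For Gaussian initial states it approximates the Hamiltonian dynamics with an exponentially small error, uniformly in the volume for local hopping. No assumption on the dispersion, the homogeneity of the state or the decay of its correlations was needed. The rule also holds for correlated initial states, but we have not proved the error bound for them.

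The time range is optimal at fixed order, apart from the logarithm. To see this, take the two-site example with $h=0$. The exact function is bounded, whereas $Q^{(n)}$ is a nonconstant polynomial in $\lambda t$ for $n\ge2$. The logarithm comes from the chance that some site in the light cone exceeds the occupation cutoff, and we do not know whether it is necessary.

The result does not reach the collisional time $\lambda^{-2}$. That would require the oscillations of the propagators, which our norm estimates discard.
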